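# Finite étale algebras over constant Tambara functors: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and $\mathbb F$ an algebraically closed field. Wisdom proved that the finite étale algebras over the constant $G$-Tambara functor $\underline{\mathbb F}$ are the finite products of the algebras $\mathrm{CoInd}_H^G\underline{\mathbb F}$. We give a short direct proof. The main point is that a flat module over a fixed-point functor is itself a fixed-point functor, which reduces the classification to the classical one. The proof also works for Green functors. One further argument extends it to every commutative ring with $G$-action.

## 1. Introduction

Throughout, $G$ is a finite group, $G$-sets are finite, and rings and Green functors are commutative.

**Theorem 1** (Wisdom [W1, Theorem 5.7]). *Let $\mathbb F$ be an algebraically closed field of any characteristic. A finite $\underline{\mathbb F}$-algebra is étale if and only if it is a finite product of algebras $\mathrm{CoInd}_H^G\underline{\mathbb F}$ with $H\le G$.*

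**Previous work.** Hill [H] defined Kähler differentials and formal étaleness for Tambara functors. Lindenstrauss, Richter and Zou [LRZ] obtained examples from field extensions. Richter [R] studied Galois and separable extensions and showed that flat separable extensions are formally étale.

The only earlier proof of Theorem 1 that I know is Wisdom's. It uses:

- the structure theory of [W2], namely the decomposition of Tambara functors into coinductions and the description of modules and algebras over a coinduction;
- a description of the ideals of a coinduction;
- stability of étaleness under products, factors and base change, the last obtained from a theorem of Hill, Lawson and Wilson;
- filtered-colimit arguments for finite presentation;
- an induction on $|G|$ in each direction.

**What is new.** Our proof uses none of these ingredients and assumes no result of [W1] or [W2]. Beyond the standard facts of Section 2, it needs one lemma for each direction.

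- A flat module over a fixed-point functor is a fixed-point functor (Lemma 3).
- An algebra that is finitely presented as a module is finitely presented as an algebra (Lemma 4).

The proof occupies Sections 3 and 4. It also reproves Wisdom's theorem that $k\to\mathrm{CoInd}_H^G\mathrm{Res}_H^Gk$ is étale for every Tambara functor $k$. Section 5 deduces his classification of finite étale group schemes.

The same proof gives Theorem 1 for Green functors. The introduction of [W1] notes that its method is not expected to do this in modular characteristic.

Finally, Section 6 proves the following extension, which is not needed for Theorem 1. Here $\mathrm{FP}$ is the fixed-point construction.

**Theorem 2.** *Let $R$ be any ring with $G$-action. Evaluation at $G/e$ and $\mathrm{FP}$ are inverse equivalences between finite étale $\mathrm{FP}(R)$-algebras and finite étale $R$-algebras with a $G$-action compatible with that on $R$.*

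**Credit for ideas.** Wisdom [W1, Lemma 3.4] tensors a flat module with an injection to show that its restrictions are injective. Lemma 3 continues that exact sequence by one term. The analogous fact for projective cohomological Mackey functors is classical [TW, §16]. Idempotents are used to show that differentials vanish in [LRZ], and separability is used for this in [R]. As in [W1], we begin by applying the classical theory at the level $G/e$.

## 2. Definitions and standard facts

General references are [B] for Mackey and Green functors and [T, S] for Tambara functors.

We write $f^*$, $T_f$ and $N_f$ for restriction, transfer and norm along a map $f$ of $G$-sets. Norms are multiplicative. On each orbit of its target, a norm is a product of norms along maps of orbits. Tambara's distributive axiom says that for $Z\xrightarrow{f}Y\xrightarrow{q}W$ there are maps $Z\xleftarrow{u}U\xrightarrow{v}V\xrightarrow{w}W$ such that, in every Tambara functor,
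$$N_qT_f=T_wN_vu^*. \tag{1}$$

**Fixed points.** For a $G$-module $V$, put $\mathrm{FP}(V)(Y)=\mathrm{Map}_G(Y,V)$, so that $\mathrm{FP}(V)(G/H)=V^H$. If $V$ is a $G$-ring, this is a Tambara functor, with transfers and norms given by sums and products over fibres. The constant functor $\underline{\mathbb F}$ is $\mathrm{FP}(\mathbb F)$ for the trivial action.

For a Mackey functor $M$, the group $G$ acts on $M(G/e)$ by restriction along the right translations $r_g$ of $G/e$. The restrictions $M(G/H)\to M(G/e)^H$ form a natural map
$$\eta\colon M\to \mathrm{FP}(M(G/e)).$$
It is a map of Tambara functors when $M$ is one. It exhibits $\mathrm{FP}$ as a fully faithful right adjoint to evaluation at $G/e$.

**Shifts.** Let $k$ be a Tambara functor. Its modules are those of its underlying Green functor, and $\boxtimes_k$ is the coproduct of $k$-algebras.

For a $G$-set $X$, put $M_X(Y)=M(X\times Y)$. This is exact in $M$ and contravariant in $X$ by restriction. The shift $k_X$ is a $k$-algebra, and directly from the definitions,
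$$k_{G/H}=\mathrm{CoInd}_H^G\mathrm{Res}_H^Gk,\qquad k_{X\sqcup X'}=k_X\times k_{X'},\qquad \mathrm{FP}(R)_X=\mathrm{FP}(R^X).$$
Here $G$ acts on the ring of functions $R^X$ by $(g\phi)(x)=g\,\phi(g^{-1}x)$. So Theorem 1 says that *the finite étale $\underline{\mathbb F}$-algebras are exactly the $\underline{\mathbb F}_X$.*

**Free modules.** The module $k_X$ is free on one generator at level $X$. This generator is the idempotent $\delta_X\in k_X(X)=k(X\times X)$ that is $1$ on the diagonal and $0$ elsewhere. Naturally in the $k$-module $M$ and in $X$,
$$M\boxtimes_k k_X\cong M_X. \tag{2}$$

We recall the reason for both facts. In the Burnside category $\mathcal B$, both $\mathcal B(Z\times X,Y)$ and $\mathcal B(Z,X\times Y)$ are the Grothendieck group of $G$-sets over $Z\times X\times Y$. The definition of $\boxtimes$ as Day convolution therefore gives
$$(M\boxtimes\mathcal B(X,-))(Y)=\int^Z M(Z)\otimes\mathcal B(Z,X\times Y)=M(X\times Y).$$
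Taking $M=k$ identifies $k_X$ with the free module $k\boxtimes\mathcal B(X,-)$, and (2) follows.

An element $a\in k_X(Y)=k(X\times Y)$ equals $T_f(a\cdot h^*\delta_X)$, where $f$ and $h$ are the projections of $X\times Y$ to $Y$ and $X$. So if $m\in M(X)$ generates $M$, every element of $M(Y)$ has the form
$$T_f(a\cdot h^*m),\qquad a\in k(X\times Y). \tag{3}$$

The module $k_X\boxtimes_kk_{X'}$ is free on $\delta_X\boxtimes\delta_{X'}$. The algebra map to $k_{X\times X'}$ induced by the two projections sends this generator to $\delta_{X\times X'}$. Hence it is an isomorphism of algebras:
$$k_X\boxtimes_kk_{X'}\cong k_{X\times X'}. \tag{4}$$

**Étale algebras.** We use the definitions of [H, W1]. A $k$-algebra $\ell$ is:

- *finite* if, as a module, it is a quotient of some $k_X$;
- *flat* if $\ell\boxtimes_k-$ is exact;
- *finitely presented* if it is a coequalizer of two maps $k[y_W]\rightrightarrows k[y_X]$, where $k[y_X]$ is the algebra representing $S\mapsto S(X)$;
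- *étale* if it is flat and finitely presented and $\Omega_{\ell/k}=0$.

Here $\Omega_{\ell/k}=I/I^{>1}$, where $I$ is the kernel of the multiplication $\ell\boxtimes_k\ell\to\ell$, and $I^{>1}$ is the ideal generated by products and nontrivial norms of elements of $I$. We use only that $I^{>1}(Y)\supseteq I(Y)^2$, with equality for $Y=G/e$.

At the level $G/e$, the product $\boxtimes_k$ is the tensor product over $k(G/e)$ with the diagonal action. Consequently
$$\Omega_{\ell/k}(G/e)=\Omega_{\ell(G/e)/k(G/e)}. \tag{5}$$

## 3. Finite étale algebras are products of coinductions

**Lemma 3.** *Let $R$ be a $G$-ring and $M$ a flat module over $k=\mathrm{FP}(R)$. Then $\eta\colon M\to\mathrm{FP}(M(G/e))$ is an isomorphism.*

*Proof.* For $H\le G$, the sequence of $k$-modules
$$0\longrightarrow k_{G/H}\longrightarrow k_{G/e}\xrightarrow{\ (r_h^*-1)_h\ }\bigoplus_{h\in H}k_{G/e}$$
is exact. Indeed, at level $Y$ it says that equivariant functions $G/H\times Y\to R$ are the same as equivariant functions $G\times Y\to R$ invariant under right translation by $H$.

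Apply the exact functor $M\boxtimes_k-$, use (2), and evaluate at $G/G$. We obtain an exact sequence
$$0\longrightarrow M(G/H)\xrightarrow{\ \mathrm{res}\ } M(G/e)\xrightarrow{\ (h-1)_h\ }\bigoplus_{h\in H}M(G/e).$$
Thus restriction identifies $M(G/H)$ with $M(G/e)^H$. ∎

*Proof of Theorem 1, "only if".* Let $\ell$ be finite étale over $\underline{\mathbb F}$, and put $A=\ell(G/e)$. Then $A$ is finite-dimensional, and $\Omega_{A/\mathbb F}=0$ by (5).

Each local factor $(A',\mathfrak m)$ of $A$ has residue field $\mathbb F$. So $\mathfrak m/\mathfrak m^2=\Omega_{A'/\mathbb F}\otimes_{A'}\mathbb F=0$, which forces $A'=\mathbb F$. Hence $A\cong\mathbb F^X$ equivariantly, where $X$ is the $G$-set of primitive idempotents of $A$. By Lemma 3,
$$\ell\cong\mathrm{FP}(\mathbb F^X)=\underline{\mathbb F}_X$$
as $\underline{\mathbb F}$-algebras. ∎

## 4. Products of coinductions are finite étale

**Lemma 4.** *Let $k$ be a Tambara functor and $\ell$ a $k$-algebra that, as a module, is the cokernel of a map $k_{X'}\to k_X$. Then $\ell$ is a finitely presented $k$-algebra.*

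*Proof.* Let $m\in\ell(X)$ be the image of $\delta_X$. For a $k$-algebra $S$, module maps $\varphi\colon\ell\to S$ correspond to elements $s=\varphi(m)\in S(X)$ satisfying one linear equation at level $X'$. We claim that $\varphi$ is an algebra map if and only if the following finitely many equations hold:

- **(a)** $\varphi(1)=1$ at level $G/G$;
- **(b)** $\varphi(p_1^*m\cdot p_2^*m)=p_1^*s\cdot p_2^*s$, where $p_1,p_2\colon X\times X\to X$ are the projections;
- **(c)** $\varphi(N_vj^*m)=N_vj^*s$ for every diagram $X\xleftarrow{j}G/H\xrightarrow{v}G/K$.

They are clearly necessary. Suppose they hold. Since $m\boxtimes m$ generates the module $\ell\boxtimes_k\ell$, equations (a) and (b) make $\varphi$ unital and multiplicative. Decomposing into orbits then extends (c) to every diagram $X\xleftarrow{j}U\xrightarrow{v}V$ of $G$-sets.

Write an arbitrary $z\in\ell(Y)$ as $T_f(a\cdot h^*m)$, using (3). For $q\colon Y\to W$, formula (1) gives
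$$N_qz=T_w\big(N_vu^*a\cdot N_v(hu)^*m\big),\qquad N_q\varphi(z)=T_w\big(N_vu^*a\cdot N_v(hu)^*s\big).$$
The coefficient $N_vu^*a$ lies in $k$. So linearity and the extended form of (c) give $\varphi(N_qz)=N_q\varphi(z)$. This proves the claim.

By (3), each left side in (a)–(c) is a fixed expression $T_f(a\cdot h^*s)$ in $s$. Thus, naturally in $S$, the algebra maps $\ell\to S$ are the solutions $s\in S(X)$ of finitely many Tambara polynomial equations over $k$. By Yoneda's lemma, $\ell$ is the quotient of $k[y_X]$ by these equations. ∎

The "if" direction of Theorem 1 is the case $k=\underline{\mathbb F}$ of the next statement. The case $X=G/H$ is [W1, Theorem 4.8].

**Proposition 5.** *For every Tambara functor $k$ and every $G$-set $X$, the $k$-algebra $k_X$ is finite étale.*

*Proof.* As a module, $k_X$ is free on one generator. So it is finite, flat by (2), and finitely presented by Lemma 4.

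Under (4), multiplication becomes the restriction $k_{X\times X}\to k_X$ along the diagonal, since both algebra maps are the identity on each copy of $k_X$. Write $X\times X=X\sqcup D$, where $D$ is the complement of the diagonal. Multiplication is then the projection $k_X\times k_D\to k_X$. Its kernel $I=0\times k_D$ satisfies $I(Y)^2=I(Y)$ for all $Y$. Hence $\Omega_{k_X/k}=0$. ∎

This completes the proof of Theorem 1.

## 5. Group schemes and Green functors

A *finite affine étale group scheme* over $k$ is a group-valued functor on $k$-algebras represented by a finite étale algebra.

**Corollary 6** (compare [W1, Corollary 5.8]). *For $\mathbb F$ algebraically closed, evaluation at $G/e$ and $\mathrm{FP}$ are inverse equivalences between finite affine étale group schemes over $\underline{\mathbb F}$ and finite étale group schemes over $\mathbb F$ with $G$-action. The commutative ones correspond to $\mathbb Z[G]$-modules of finite cardinality.*

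*Proof.* By Theorem 1 and full faithfulness of $\mathrm{FP}$, the functor $X\mapsto\mathrm{FP}(\mathbb F^X)$ is an anti-equivalence from $G$-sets to finite étale $\underline{\mathbb F}$-algebras. By (4), it takes finite products to coproducts of $\underline{\mathbb F}$-algebras.

Thus the group schemes in question are the group objects in $G$-sets, that is, finite groups on which $G$ acts by automorphisms. Via $X\mapsto\operatorname{Spec}\mathbb F^X$, these are the finite étale group schemes over $\mathbb F$ with $G$-action. ∎

In [W1] the last assertion is stated with "finitely generated $\mathbb Z[G]$-modules". This should read "finite", because there are only finitely many morphisms between any two of these group schemes.

**Green functors.** Every result in this paper, including Theorem 2, also holds for Green functors, where $\Omega=I/I^2$. The two properties of $I^{>1}$ that we use also hold for $I^2$. The only other change is to omit (c) and the computation with norms from the proof of Lemma 4.

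## 6. Arbitrary base rings: proof of Theorem 2

Put $k=\mathrm{FP}(R)$. By Lemma 3 and full faithfulness of $\mathrm{FP}$, it suffices to show that evaluation at $G/e$ and $\mathrm{FP}$ both preserve finite étale algebras.

**Evaluation** (compare [W1, Proposition 5.2]). Let $\ell$ be finite étale over $k$, and put $A=\ell(G/e)$. Then $A$ is a finitely generated $R$-module, and $\Omega_{A/R}=0$ by (5).

For an $R$-module or $R$-algebra $B$ without $G$-action, put $CB=\mathrm{Map}(G,B)$. Let $G$ act by right translation and $R$ by $(r\phi)(g)=g(r)\phi(g)$. Then $\mathrm{FP}(CB)$ is a $k$-module or $k$-algebra, and $\mathrm{FP}(CB)(Y)=B^Y$.

On modules, the functor
$$B\longmapsto(\ell\boxtimes_k\mathrm{FP}(CB))(G/e)=A\otimes_RCB$$
is therefore exact. The functions supported at the identity form a natural $R$-module summand of $CB$ isomorphic to $B$. Hence $A$ is flat.

On algebras, $\mathrm{FP}\circ C$ is right adjoint to evaluation at $G/e$, regarded as a functor from $k$-algebras to $R$-algebras. So evaluation preserves coequalizers. It also sends $k[y_X]$ to the algebra representing $B\mapsto B^X$, which is a polynomial ring in $|X|$ variables. Hence $A$ is finitely presented, and so finite étale.

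**Fixed points.** Let $A$ be a finite étale $R$-algebra with a compatible action. We use two classical facts: $A$ is a finitely generated projective $R$-module, and $J=\ker(A\otimes_RA\to A)$ is generated by a unique idempotent $1-\varepsilon$. By uniqueness, $\varepsilon$ is $G$-fixed. The trace $\mathrm{Tr}\colon A\to R$ is equivariant.

Regard $A\otimes_RA\cong A\times J$ as an $A$-module through the left tensor factor. For $c\in A$, multiplication by $\varepsilon(1\otimes c)$ acts as $c$ on $A$ and as zero on $J$. Taking its trace gives
$$c=(\mathrm{id}\otimes\mathrm{Tr})\big(\varepsilon(1\otimes c)\big). \tag{6}$$

Write $\varepsilon=\sum_{i=1}^n\alpha_i\otimes\beta_i$. Let $X$ be the $G$-set of functions $x\colon G\to\{1,\dots,n\}$, with $(hx)(g)=x(h^{-1}g)$. Since $\varepsilon$ is a fixed idempotent,
$$\varepsilon=\prod_{g\in G}g(\varepsilon)=\sum_{x\in X}a_x\otimes b_x,\qquad\text{where}\quad a_x=\prod_gg(\alpha_{x(g)}),\quad b_x=\prod_gg(\beta_{x(g)}).$$
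These elements satisfy $h(a_x)=a_{hx}$ and $h(b_x)=b_{hx}$. So the $R$-linear maps
$$A\to R^X,\quad c\mapsto(\mathrm{Tr}(b_xc))_x,\qquad\qquad R^X\to A,\quad\phi\mapsto\sum_x\phi(x)a_x$$
are equivariant. By (6), their composite is the identity of $A$.

Therefore $\ell=\mathrm{FP}(A)$ is a module summand of $\mathrm{FP}(R^X)=k_X$. It is finite and flat. It is also the cokernel of an idempotent endomorphism of $k_X$, so Lemma 4 shows that it is a finitely presented algebra.

Since $\ell\boxtimes_k\ell$ is flat, Lemma 3 identifies it with $\mathrm{FP}(A\otimes_RA)$. The kernel of multiplication is then $I=\mathrm{FP}(J)$. The constant function $1-\varepsilon$ is an identity element for each $I(Y)$. Hence $I(Y)^2=I(Y)$, and $\Omega_{\ell/k}=0$. ∎

**Consequences.** Lemma 3 likewise gives $\mathrm{FP}(A)\boxtimes_k\mathrm{FP}(A')\cong\mathrm{FP}(A\otimes_RA')$ for finite étale $A$ and $A'$. So the equivalence of Theorem 2 respects cogroup structures.

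For every ring $R$ with trivial action, finite affine étale group schemes over $\underline R$ are therefore equivalent to finite étale group schemes over $R$ with $G$-action. This is stated in [W1, Corollary 5.6] under the assumptions that $|G|$ is invertible in $R$ and that $\underline R$ satisfies a Hilbert basis theorem.

Theorem 2 also shows that $\underline K\to\mathrm{FP}(L)$ is étale for every $G$-Galois extension of fields $L/K$. This removes the Hilbert basis hypothesis from [W1, Corollary 5.5].
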